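\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pf}{\noindent{\bf Proof :} }

\begin{document}
\title{\bf Strongly Real Conjugacy Classes and Orthogonal Representations of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field whose characteristic is zero or an odd good prime. We determine all elements of $G$ that are {\bf strongly real}, that is, products of two involutions. We prove that every real element of $G$ is strongly real if and only if every self-dual irreducible representation of $G$ is orthogonal. The relation also holds class by class. In characteristic zero, an element which has the eigenvalue $-1$ in no representation is strongly real if and only if each of its Jordan blocks occurs an even number of times in every symplectic representation. We obtain criteria of the same kind for compact Lie groups, for unipotent elements of real semisimple Lie groups, and for semisimple elements of odd order in simply connected finite groups of Lie type. For a simply connected group over a perfect field $k$ of characteristic not $2$ with $cd(k)\le 1$, we show that strong reality of a semisimple element can be tested over $\bar k$.
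\end{abstract}

\section{Introduction}
An element $g$ of a group is {\bf real} if some element $x$ of the group {\bf inverts} it, meaning that $xgx^{-1}=g^{-1}$. It is {\bf strongly real} if $x$ can be taken to be an {\bf involution}, by which we mean $x^2=1$. This happens exactly when $g$ is a product of two involutions. A representation is {\bf orthogonal} ({\bf symplectic}) if it carries a nondegenerate invariant symmetric (alternating) form. Outside characteristic $2$, a self-dual irreducible representation is of exactly one of these kinds. Symplectic representations need not be irreducible: $U\oplus U^*$ is one for every $U$.

Singh and Thakur \cite{ST08} proved that real strongly regular elements are strongly real in adjoint groups with $-1$ in the Weyl group, and obtained similar results for classical groups. Comparing these with the work of Prasad \cite{Pr98,Pr99}, they suggested that strongly real classes should be related to orthogonal representations. Kulshrestha and Singh (\cite{KS11}, Question 2.1) asked, for finite groups, whether all real elements are strongly real exactly when all self-dual irreducible representations are orthogonal. Both implications fail for $2$-groups \cite{KK15}. Vinroot \cite{V20} proved that in a finite simple group all elements are strongly real if and only if all irreducible representations are orthogonal. For an arbitrary finite group, Gow and Murray \cite{GoM} related strongly real classes of odd order to quadratic projective modules in characteristic $2$.

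In this paper we establish the suggested relation for reductive groups. Let $G$ be connected and reductive over an algebraically closed field of characteristic zero or of odd good characteristic. To each $g\in G$ we attach a set of involutions in the Weyl group. We prove that $g$ is real if and only if this set is nonempty, and strongly real if and only if one of its members negates no extremal weight of a symplectic irreducible representation (Theorem~\ref{criterion}). It follows that {\em every real element of $G$ is strongly real if and only if every self-dual irreducible representation of $G$ is orthogonal} (Theorem~\ref{global}). In a simply connected group, a unipotent element is strongly real if and only if its weighted Dynkin diagram vanishes at the nodes of the symplectic fundamental representations (Corollary~\ref{dynkin}).

Our main result relates individual classes to representations. Call $g$ {\bf $2$-neat} if $-1$ is not an eigenvalue of $g$ in any rational representation of $G$. Unipotent elements, elements of odd order and very general elements are $2$-neat. We prove that {\em in characteristic zero, a $2$-neat element is a product of two involutions if and only if, in every symplectic representation, each of its Jordan blocks occurs an even number of times} (Theorem~\ref{parity}). Necessity is the elementary fact known as Kramers degeneracy; the content is that there is no other obstruction. An element of order $4$ in $E_7$ shows that $2$-neatness cannot be dropped.

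In the last section we turn to other fields. For a simply connected group over a perfect field $k$ of characteristic not $2$ with $cd(k)\le1$, a semisimple element is strongly real over $k$ if and only if it is so over $\bar k$ (Theorem~\ref{descent}). Over $\mathbb F_q$ we deduce that a semisimple element of odd order is strongly real if and only if every symplectic complex character takes an even value on it (Theorem~\ref{finite}). We also determine the strongly real unipotent elements of every connected real semisimple Lie group with finite center (Theorem~\ref{lie}). We do not treat non-semisimple elements in bad characteristic or in the finite groups, and the question of \cite{KS11} is not settled here for finite groups of Lie type.

Strongly real classes have been classified before in various classical groups; see \cite{OS15} for a survey, \cite{dC15} for complex symplectic groups, \cite{GS11,SV16} for $SL_n(q)$ and $SU_n(q)$, and \cite{GM21} for unipotent classes in classical Lie groups. Burness, Guralnick and Saxl \cite{BGS17} showed that an involutory automorphism inverting a maximal torus inverts an element of every class. Several of our tools come from earlier work. Lemma~\ref{lift} recasts known formulas for squares of lifts of Weyl group involutions (see \cite{AH17}). In characteristic zero, the passage from unipotent to semisimple elements is a theorem of Antonyan \cite{An82} and Sekiguchi \cite{Sk84}. Section~\ref{pairs} adapts ideas of Matsuki \cite{Ma97}, and the induction argument in Section~\ref{fin} follows Gow \cite{Go79}.

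{\bf Notation :} We write $\Z_G(g)$ for the centralizer of $g$. For a maximal torus $T$ of $G$, the character group, root system, root lattice, coroot lattice and Weyl group are $X$, $\Phi$, $Q$, $Q^\vee$ and $W$. The irreducible representation with extremal weight $\lambda\in X$ is $V(\lambda)$. For $s\in T$ we put $\Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}$ and $W_s=\{w\in W\mid w(s)=s\}$.

\section{Reality in Reductive Groups}
In this section and the next, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic not $2$.

\subsection{Involutions in the Weyl Group}
Let $2\rho^\vee$ be the sum of the positive coroots, and put $z=(2\rho^\vee)(-1)$. This is a central involution. We recall the following (\cite{St67}, Lemmas 78 and 79).

\begin{theorem}[Malcev, Dynkin, Steinberg]\label{sign}
The representation $V(\lambda)$ is self-dual if and only if $-\lambda\in W\lambda$. In that case it is orthogonal if $\lambda(z)=1$ and symplectic if $\lambda(z)=-1$.
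\end{theorem}

We call $\lambda$ a {\bf symplectic weight} if $V(\lambda)$ is symplectic. This notion depends only on the root datum. We say that $w\in W$ {\bf negates} $\lambda$ if $w\lambda=-\lambda$.

\begin{lemma}\label{lift}
Let $w\in W$ be an involution, represented by $n\in N_G(T)$. Then $\lambda(n^2)=\lambda(z)$ for every $\lambda$ negated by $w$. Some representative of $w$ is an involution if and only if $w$ negates no symplectic weight.
\end{lemma}
\pf Let $w\lambda=-\lambda$. Let $B$ be the invariant form on $V(\lambda)$, and let $v$ span the weight space of $\lambda$. Then $nv$ spans the weight space of $-\lambda$, so $B(v,nv)\neq0$. Now
$$B(v,nv)=B(nv,n^2v)=\lambda(n^2)B(nv,v)=\lambda(n^2)\lambda(z)B(v,nv),$$
which gives the first assertion. For $t\in T$ we have $(tn)^2=t\,w(t)\,n^2$. Hence $w$ is represented by an involution if and only if $n^2$ lies in the subtorus $\{t\,w(t)\mid t\in T\}$. This subtorus is the common kernel of the characters negated by $w$. \qed

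\vskip2mm
For adjoint groups $z=1$, and we recover the theorem of Richardson and Springer (\cite{RS90}, 8.22) used in \cite{ST08}.

\subsection{Semisimple Elements}
Let $s\in T$. Fix a positive system $\Phi_s^+$ in $\Phi_s$ and put
$$R(s)=\{w\in W\mid w(s)=s^{-1},\ w\Phi_s^+=\Phi_s^+\}.$$
We use two theorems of Steinberg (\cite{St68}, 8.1 and 7.5). If the derived group of $G$ is simply connected, then $\Z_G(s)$ is connected, so that $W_s=W(\Phi_s)$. Secondly, a semisimple automorphism of a connected reductive group stabilizes a Borel subgroup and a maximal torus in it.

\begin{proposition}\label{semisimple}
Let $s\in T$.
\begin{enumerate}
\item Every element of $R(s)$ is an involution. If the derived group of $G$ is simply connected, then $|R(s)|\le1$.
\item The element $s$ is real if and only if $R(s)\neq\emptyset$.
\item It is strongly real if and only if some $w\in R(s)$ negates no symplectic weight.
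\end{enumerate}
\end{proposition}
\pf (1) Lift $s$ to $\tilde s$ in the central cover $\Z(G)^0\times G_{sc}$ of $G$. For $w\in R(s)$ we have $w(\tilde s)=c\tilde s^{-1}$ with $c$ central. Hence $w^2(\tilde s)=\tilde s$, and so $w^2\in W(\Phi_s)$. Since $w^2$ preserves $\Phi_s^+$, it is trivial. If $W_s=W(\Phi_s)$, the same reasoning applies to the quotient of two elements of $R(s)$.

(2) An element inverting $s$ normalizes $H=\Z_G(s)^0$. After multiplication by an element of $H$, it normalizes $T$ and the Borel subgroup of $H$ given by $\Phi_s^+$. The converse is clear.

(3) An involution inverting $s$ acts on $H$ as a semisimple automorphism. So one of its $H$-conjugates normalizes $T$ and the chosen Borel subgroup, and represents an element of $R(s)$. Both directions now follow from Lemma~\ref{lift}. \qed

\subsection{Arbitrary Elements}
In this subsection the characteristic is zero or an odd good prime. Let $g=su$ be the Jordan decomposition of $g\in G$, and let $H=\Z_G(s)^0$. Then $u\in H$.

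Let $G_1$ be the product of general linear groups and adjoint simple groups of types other than $A$ which has the same adjoint group as $G$. The group $G$ acts on $G_1$ by inner automorphisms, and we identify the unipotent elements of the two groups. Centralizers of elements of $G_1$ are smooth, and $\mathfrak g_1$ has a nondegenerate invariant symmetric form (\cite{SS70}, I.5).

There is an equivariant isomorphism $\phi$ from the unipotent variety of $G_1$ to its nilpotent cone such that $\phi(u^{-1})=-\phi(u)$. In characteristic zero we take the logarithm. Otherwise we take the Cayley transform $(u-1)(u+1)^{-1}$ on the classical factors. On the exceptional factors we define $\phi$ by $\kappa(\phi(u),x)=\operatorname{tr}(\Ad(u)\operatorname{ad}(x))$, where $\kappa$ is the Killing form (\cite{BR85}, 9.3).

Let $H_1$ be the connected centralizer of $s$ in $G_1$, with Lie algebra $\mathfrak h$. Let $\gamma$ be a cocharacter of $H_1$ associated to $e=\phi(u)$, and let $\mathfrak h=\bigoplus\mathfrak h(i)$ be its grading. We need the following standard facts (\cite{J04}, Section 5; \cite{P03}).
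\begin{itemize}
\item[(a)] The cocharacters associated to $e$ are also those associated to $-e$. They form a torsor under the unipotent radical of $\Z_{H_1}(e)^0$.
\item[(b)] We have $e\in\mathfrak h(2)$, and $[\mathfrak h(i),e]=\mathfrak h(i+2)$ for $i\geq0$.
\item[(c)] The orbit of $e$ and the conjugacy class of $\gamma$ determine each other. The classes of cocharacters which occur are those given by $\mathfrak{sl}_2$-triples in characteristic zero. In particular $\gamma$ is conjugate to $-\gamma$ and lies in a coroot lattice, so it is also a cocharacter of $H$.
\end{itemize}

Choose a maximal torus $T$ of $H$ containing the image of $\gamma$. It contains $s$. For all but finitely many $t\in k^*$, the element $g^\flat=s\gamma(t)$ has the following properties. A root $\alpha$ is trivial on $g^\flat$ only if $\alpha(s)=1$ and $\langle\alpha,\gamma\rangle=0$. For $w\in W$ and $\epsilon=\pm1$, we have $w(g^\flat)=(g^\flat)^{\epsilon}$ only if $w(s)=s^\epsilon$ and $w\gamma=\epsilon\gamma$. Fix such a $t$. Then an element of $G$ inverts $g^\flat$ if and only if it inverts $s$ and sends $\gamma$ to $-\gamma$.

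\begin{lemma}\label{degenerate}
If an involution $\sigma\in G$ inverts $g^\flat$, then some $H$-conjugate of $\sigma$ inverts $g$.
\end{lemma}
\pf We may assume $u\neq1$. Let $J$ be the connected centralizer of $\gamma(-1)$ in $H_1$. It is stable under $\sigma$, and its Lie algebra is $\mathfrak j=\bigoplus\mathfrak h(2i)$. Let $P\subset J$ be the parabolic subgroup defined by $\gamma$, with unipotent radical $U$. By (b), the $P$-orbit of $e$ is dense in $\operatorname{Lie}U$. By the equivariance of $\phi$, the element $u$ lies in $U$ and its $P$-class is dense there. So the $J$-class $\mathcal C$ of $u$ is the Richardson class of $P$. It has dimension $2\dim U$ and is dense in the union of the conjugates of $U$. It suffices to find an element of $\mathcal C$ inverted by $\sigma$.

Let $K$ be the identity component of the fixed group $J^\sigma$. Suppose that $v\in J$ is inverted by $\sigma$ and that $-1$ is not an eigenvalue of $\Ad v$ on $\mathfrak j$. We claim that the conjugation orbits of $v$ satisfy
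$$\dim K\cdot v=\tfrac12\dim J\cdot v.\eqno(*)$$
The operator $\Ad v-\Ad v^{-1}$ on $\mathfrak j$ has kernel $\mathfrak j^v$. It is skew-adjoint and interchanges the two eigenspaces of $\sigma$, so its restrictions to these eigenspaces have equal rank. The centralizers of $v$ in $J$ and in $K$ are smooth, since they are obtained from $\Z_{G_1}(v)$ by taking fixed points of linearly reductive groups. This proves $(*)$.

Let $\mathcal Y$ be the closure of the set of $K$-conjugates of the elements $\gamma(a)$, $a\in k^*$. It is irreducible, contains $1$, and consists of elements inverted by $\sigma$. By $(*)$ its dimension is $\dim U+1$. The adjoint quotient map of $J$ sends $\mathcal Y$ onto a curve. Therefore the fibre through $1$, which is the set $\mathcal Y_1$ of unipotent elements of $\mathcal Y$, has dimension at least $\dim U$. The union of the $J$-conjugates of $\gamma(k^*)U$ is closed and contains $\mathcal Y$. Hence $\mathcal Y_1\subset\overline{\mathcal C}$.

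The group $K$ has finitely many orbits on $\mathcal Y_1$. Indeed, $J$ has finitely many unipotent classes. If $\sigma$ inverts $v$, then the $J^\sigma$-orbits of the conjugates of $v$ inverted by $\sigma$ inject into the set of $\Z_J(v)$-classes of involutions of $\Z_J(v)\rtimes\langle\sigma\rangle$. This set is finite because the characteristic is not $2$. So some $v\in\mathcal Y_1$ has $\dim K\cdot v\geq\dim U$. By $(*)$ we have $\dim J\cdot v\geq\dim\mathcal C$, and hence $v\in\mathcal C$. \qed

\begin{lemma}\label{converse}
If $g$ is strongly real, then so is $g^\flat$.
\end{lemma}
\pf Let $\sigma$ be an involution inverting $g$. Then $\sigma e=-e$. By (a), $\sigma$ fixes a cocharacter associated to $e$, since an involution compatible with a torsor under a connected unipotent group has a fixed point. It then normalizes a maximal torus in the centralizer of this cocharacter in $H$. After conjugation by $H$, we may assume that these are $\gamma$ and $T$.

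Suppose first that the characteristic is zero. Complete $e$ and $h=d\gamma(1)$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$. By the uniqueness of $f$ we have $\sigma f=-f$. So $\sigma$ negates $e+f$, which is $H$-conjugate to $h$. Thus an $H$-conjugate of $\sigma$ inverts $s$ and sends $\gamma$ to $-\gamma$.

In positive characteristic, consider the split groups with the same root data over the ring of Witt vectors of $k$. Lift $s$ and $t$ by Teichm\"uller representatives. As $2$ is invertible, $\sigma$ lifts to an involution normalizing the torus, and $e$ lifts to an element $\tilde e$ of degree $2$ negated by it. By (b) and Nakayama's lemma, $[\mathfrak h(0),\tilde e]=\mathfrak h(2)$ also holds in characteristic zero. By (c), $\tilde e$ then lies in a triple with neutral element $d\gamma(1)$. The previous paragraph shows that the lift of $g^\flat$ is strongly real over an algebraically closed field of characteristic zero. The criterion of Proposition~\ref{semisimple}(3) is the same for $g^\flat$ and for its lift. \qed

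\begin{theorem}\label{criterion}
Suppose that the characteristic is zero or an odd good prime, and let $g\in G$. Then $g$ is real if and only if $R(g^\flat)\ne\emptyset$. It is strongly real if and only if some $w\in R(g^\flat)$ negates no symplectic weight.
\end{theorem}
\pf Let $x$ invert $s$. By (a) and (c), $xux^{-1}$ is $H$-conjugate to $u^{-1}$ if and only if $x\gamma$ is $H$-conjugate to $\gamma$, or equivalently to $-\gamma$. So $g$ is real if and only if $g^\flat$ is. By Lemmas~\ref{degenerate} and~\ref{converse}, the same holds for strong reality. Now apply Proposition~\ref{semisimple}. \qed

\section{Reality and Self-dual Representations}

\subsection{Groups with Only Orthogonal Self-dual Representations}
\begin{theorem}\label{global}
Suppose that the characteristic is zero or an odd good prime. The following are equivalent.
\begin{enumerate}
\item Every real element of $G$ is strongly real.
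\item Every real semisimple element of $G$ is strongly real.
\item Every self-dual irreducible representation of $G$ is orthogonal.
\end{enumerate}
Statements (2) and (3) are equivalent in every characteristic other than $2$.
\end{theorem}
\pf If (3) holds, there are no symplectic weights. Then (2) follows from Proposition~\ref{semisimple}, and (1) from Theorem~\ref{criterion}. Clearly (1) implies (2). Assume (2). For all but finitely many $t$, the element $s=(2\rho^\vee)(t)$ has $R(s)=\{w_0\}$, where $w_0$ is the longest element of $W$. So $w_0$ negates no symplectic weight. But $w_0$ negates the highest weight of every self-dual irreducible representation. \qed

\vskip2mm
\noindent{\bf Remark :} Condition (3) holds whenever $G$ has connected center, because the center then acts trivially on every self-dual irreducible representation. Among the simple simply connected groups, it fails exactly in the types listed after Corollary~\ref{dynkin}. For instance, the hypothesis $n\not\equiv2\pmod4$ in the theorem on $SL_n$ in \cite{ST08} says that $SL_n$ has no symplectic irreducible representation.

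\subsection{An Obstruction to Strong Reality}
For $s\in T$, let $\Lambda_s=\{\lambda(s)\mid\lambda\in X\}$. This is a finitely generated subgroup of $k^*$, and its torsion is cyclic. The element $s$ is $2$-neat if and only if this torsion has odd order.

\begin{lemma}\label{odd}
Let $s\in T$ be $2$-neat. Then the torsion subgroup of $Q^\vee/\mathbb Z\Phi_s^\vee$ and the group $W_s/W(\Phi_s)$ have odd order.
\end{lemma}
\pf For the first assertion we may assume that $\Phi$ is irreducible. Embed $\Lambda_s$ in $\mathbb R/\mathbb Z$, and lift $s:Q\to\mathbb R/\mathbb Z$ to $Y:Q\to\mathbb R$. After conjugating $s$ and changing the lift, $Y$ lies in the closed fundamental alcove. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. Put $y_0=1+\alpha_0(Y)$, and $y_i=\alpha_i(Y)$ for $i>0$. Write
$$\sum a_i\alpha_i=0,\qquad\sum a_i^\vee\alpha_i^\vee=0,\qquad a_0=a_0^\vee=1.$$
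Then $a_i^\vee$ divides $a_i$, and $\sum a_iy_i=1$. Let $I=\{i\mid y_i\neq0\}$. The roots $\alpha_i$ with $i\notin I$ form a base of $\Phi_s$. So the torsion subgroup in question has order $\gcd_{i\in I}a_i^\vee$. If this number were even, the character $\sum_{i\in I}(a_i/2)\alpha_i$ would take the value $-1$ at $s$.

For the second assertion, write $k^*$ as the product of its $2$-power torsion and a divisible group $\Lambda'\supset\Lambda_s$. Let $\tilde X\supset X$ be the character group of the maximal torus of $\Z(G)^0\times G_{sc}$. Extend $s$ to $\tilde s:\tilde X\to\Lambda'$. Then $x\mapsto x(\tilde s)\tilde s^{-1}$ is a homomorphism from $W_s$ to the group $\Hom(\tilde X/X,\Lambda')$, which has odd order. Its kernel is $W(\Phi_s)$. \qed

\begin{proposition}\label{character}
Let $s\in T$ be $2$-neat and real, but not strongly real. Then there is a symplectic weight $\mu$ which is fixed by $W_s$ and negated by every element of $W$ inverting $s$.
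\end{proposition}
\pf Let $w\in R(s)$. By Proposition~\ref{semisimple}, $w$ negates a symplectic weight $\lambda$. The involution $w$ permutes the base $\Delta$ of $\Phi_s^+$, and $\langle\lambda,w\alpha^\vee\rangle=-\langle\lambda,\alpha^\vee\rangle$ for all $\alpha\in\Delta$. Let $\Delta'\subset\Delta$ contain one root from each orbit of size two. Let $N$ be the order of the torsion of $Q^\vee/\mathbb Z\Phi_s^\vee$, which is odd by Lemma~\ref{odd}. There is $\nu\in\Hom(Q^\vee,\mathbb Z)$ with
$$\langle\nu,\alpha^\vee\rangle=N\langle\lambda,\alpha^\vee\rangle\quad(\alpha\in\Delta'),\qquad\langle\nu,\alpha^\vee\rangle=0\quad(\alpha\in\Delta\setminus\Delta').$$
The weight $\nu$ need not lie in $X$, but $\nu-w\nu$ lies in $Q$. So $\lambda'=N\lambda-(\nu-w\nu)$ lies in $X$. It is negated by $w$, it is orthogonal to $\Delta^\vee$, and $\lambda'(z)=\lambda(z)^N=-1$.

Let $W_s^+$ be the stabilizer of $\Phi_s^+$ in $W_s$, so that $W_s=W(\Phi_s)\rtimes W_s^+$. It is normalized by $w$, and has odd order by Lemma~\ref{odd}. Then $\mu=\sum_{x\in W_s^+}x\lambda'$ is fixed by $W_s$ and negated by $w$, and $\mu(z)=-1$. \qed

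\begin{corollary}\label{dynkin}
Let $G$ be semisimple and simply connected, in characteristic zero or odd good characteristic. A unipotent element of $G$ is strongly real if and only if its weighted Dynkin diagram has the label $0$ at every node whose fundamental representation is symplectic.
\end{corollary}
\pf Take $\gamma$ dominant, and choose $t$ so that $s=\gamma(t)$ is $2$-neat. Let $I$ be the set of nodes with label $0$, and $w_I$ the longest element of the corresponding subgroup $W_I=W_s$. As $w_0\gamma=-\gamma$, we have $R(s)=\{w_0w_I\}$. If $j\notin I$ and the fundamental weight $\omega_j$ is symplectic, then $w_0w_I$ negates it. So the element is not strongly real.

Conversely, if the element is not strongly real, Proposition~\ref{character} gives $\mu=\sum_{j\notin I}m_j\omega_j$ with $-w_0\mu=\mu$ and $\mu(z)=-1$. Two fundamental weights interchanged by $-w_0$ have equal coefficients and equal values at $z$. So some $\omega_j$ with $j\notin I$ is fixed by $-w_0$ and has $\omega_j(z)=-1$. \qed

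\vskip2mm
In Bourbaki's numbering, the symplectic nodes are as follows: the middle node of $A_{4m+1}$; the node $n$ of $B_n$ for $n\equiv1,2\pmod4$; the odd nodes of $C_n$; the two spin nodes of $D_{4m+2}$; and the nodes $2,5,7$ of $E_7$.

\subsection{Jordan Blocks in Symplectic Representations}
\begin{lemma}\label{kramers}
Let $s$ be a strongly real element of any group, and suppose that $s$ is diagonalizable in a symplectic representation $V$. Then every eigenspace of $s$ has even dimension.
\end{lemma}
\pf Let $B$ be the form, and $\sigma$ an involution inverting $s$. Then $\sigma$ maps the eigenspace $V_a$ onto $V_{a^{-1}}$. So the form $B(v,\sigma v')$ is nondegenerate on $V_a$. It is alternating, since $B(v',\sigma v)=B(\sigma v',v)=-B(v,\sigma v')$. \qed

\begin{theorem}\label{parity}
Let $g\in G$ be $2$-neat. Suppose that the characteristic is zero or that $g$ is semisimple. Then $g$ is strongly real if and only if, in every symplectic representation of $G$, the number of Jordan blocks of $g$ with any given eigenvalue and size is even.
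\end{theorem}
\pf We first reduce to the semisimple case. In characteristic zero, choose $t$ so that no nonzero power of $t$ lies in $\Lambda_s$. Then $g^\flat$ is $2$-neat. In a given representation, let $m(a,j)$ be the number of Jordan blocks of $g$ with eigenvalue $a$ and size $j+1$. By the representation theory of $SL_2$, the eigenvalue $at^{\pm j}$ of $g^\flat$ has multiplicity $m(a,j)+m(a,j+2)+\cdots$. So the parity condition holds for $g$ if and only if it holds for $g^\flat$. By Lemmas~\ref{degenerate} and~\ref{converse}, we may assume $g=s\in T$. Necessity is then Lemma~\ref{kramers}.

Assume the parity condition. Since $s$ is $2$-neat, $\Lambda_s$ embeds in the multiplicative group of a field $\Omega$ of characteristic $2$. This turns $s$ into a point $\bar s\in\Hom(X,\Omega^*)$ which has the same stabilizer as $s$ in $\{\pm1\}\times W$. Here $-1$ acts by inversion. We regard $\Omega[X]$ as an algebra of functions on $\Hom(X,\Omega^*)$. The formal characters $\chi_\lambda$ of the irreducible representations form a basis of $\Omega[X]^W$. By hypothesis, the character of every symplectic representation vanishes at $\bar s$.

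Applying this to $V(\lambda)\oplus V(\lambda)^*$ gives $\chi_\lambda(\bar s)=\chi_\lambda(\bar s^{-1})$ for all $\lambda$. Since invariants separate $W$-orbits, $s$ is real.

Suppose that $s$ is not strongly real, and let $\mu$ be as in Proposition~\ref{character}. Let $\Sigma$ be the stabilizer of $\bar s$ in $\{\pm1\}\times W$. It fixes $\mu$. Choose $h\in\Omega[X]$ which takes the value $1$ at $\bar s$ and vanishes at the other points of $W\bar s$. Put
$$f=e^\mu\prod_{x\in\Sigma}x(h)^2,\qquad F=\sum_{x\in W/W_s}x(f).$$
The function $f$ is $\Sigma$-invariant and vanishes on $W\bar s\setminus\{\bar s\}$. Hence
$$F(\bar s)=f(\bar s)=\mu(\bar s)\neq0.$$
Since $s$ is real, $W/W_s=(\{\pm1\}\times W)/\Sigma$. So $F$ is invariant under $W$ and under inversion. In characteristic $2$ a square is supported on $2X$. Therefore every weight occurring in $F$ takes the value $-1$ at $z$.

Now expand $F$ in the basis $\chi_\lambda$. Only those $\lambda$ with $\lambda(z)=-1$ occur, and dual representations have equal coefficients. By Theorem~\ref{sign}, $F$ is a linear combination of characters of symplectic irreducible representations and of representations $V(\lambda)\oplus V(\lambda)^*$. Thus $F(\bar s)=0$, a contradiction. \qed

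\vskip2mm
\noindent{\bf Example :} Let $G$ be the complex simply connected group of type $E_7$. Let $s$ have centralizer $H$ of type $A_7$; then $s^2=z\neq1$. In a symplectic representation, the eigenspaces of $s$ for $\pm1$ are nondegenerate, and so have even dimension. On the eigenspace for $i$ or $-i$, the element $z$ acts by $-1$. It has determinant $1$ there, because $H$ is connected and semisimple. So all multiplicities are even.

On the other hand, the unique element of $R(s)$ acts on the weights of $A_7$ by $\varepsilon_j\mapsto-\varepsilon_{9-j}$. It negates $\varepsilon_1+\varepsilon_8$, which is a weight of the symplectic minuscule representation $\Lambda^2\oplus\Lambda^6$ of dimension $56$. So $s$ is real but not strongly real, and Theorem~\ref{parity} needs the hypothesis of $2$-neatness.

\section{Reality over Other Fields}

\subsection{Pairs of Involutions}\label{pairs}
In this subsection $k$ is still algebraically closed, of characteristic not $2$. We recall some facts from \cite{R82}, Sections 2 and 4. Let $\sigma$ be an involutory automorphism of a connected reductive group $H$. Let $A$ be maximal among the tori of $H$ inverted by $\sigma$, and let $M=\Z_H(A)$. Then $\sigma$ acts trivially on the derived group of $M$, and the $(-1)$-eigenspace of $\sigma$ on $\operatorname{Lie}M$ is $\operatorname{Lie}A$. For each root of $A$ in $H$, the corresponding reflection of $A$ is induced by an element of $H^\sigma$.

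\begin{proposition}\label{rigid}
Let $G$ be semisimple and simply connected. Let $\sigma,\tau,\sigma',\tau'$ be involutions in $G$ such that $s=\sigma\tau$ is semisimple. Suppose that $\sigma'$, $\tau'$ and $\sigma'\tau'$ are conjugate to $\sigma$, $\tau$ and $s$ respectively. Then the pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ are simultaneously conjugate.
\end{proposition}
\pf Take $A$ and $M$ as above for $H=\Z_G(s)$. Let $T$ be a maximal torus of $M$. It is a maximal torus of $G$, is stable under $\sigma$, and contains $sA$. Let $\mathcal V$ be the product of the classes of $\sigma$ and $\tau$. For $a\in A$, the pair $p_a=(\sigma,\tau a)$ lies in $\mathcal V$, since $\tau$ inverts $A$. Its product is $sa$.

We first show that $(\sigma',\tau')$ is conjugate to some $p_a$. For general $a$ we have $\Z_G(sa)=M$. The dimension of $\mathcal V$ is the sum of the dimensions of the $(-1)$-eigenspaces of $\sigma$ and $\tau a$ on $\mathfrak g$. Decomposing $\mathfrak g$ under $sa$, we find
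$$\dim\mathcal V=\dim G-\dim M+2\dim A=\dim G-\dim M^\sigma+\dim A.$$
The stabilizer of $p_a$ is $M^\sigma$, and each orbit contains only finitely many $p_a$. So the map $A\to\mathcal V/\!/G$, $a\mapsto p_a$, is dominant. It is finite, because its composite with the map to $T/W$ given by the product is finite. Hence it is onto. A pair with semisimple product generates a group with linearly reductive closure, so its orbit is closed \cite{R88}. Each fibre of the quotient map contains only one closed orbit. Thus $(\sigma',\tau')$ is conjugate to some $p_a$.

Let $\Lambda$ be the smallest subgroup of $k^*$ which contains $\Lambda_s$ and $\Lambda_a$ and is closed under taking square roots. Embed it in $\mathbb R/\mathbb Z$, and let $\tilde\Lambda\subset\mathbb R$ be its preimage. This group is closed under halving. The points of $Q^\vee\otimes\tilde\Lambda$ represent elements of $T$. Two points represent conjugate elements exactly when they lie in one orbit of the affine Weyl group. Let $Y$ represent $s$. Consider the points of $Y+X_*(A)\otimes\tilde\Lambda$ representing an element $s'$ such that $(\sigma,\sigma s')$ is conjugate to $(\sigma',\tau')$. They form a nonempty subset of the discrete orbit of $Y$. Let $Y'$ be one nearest to $Y$ for a $W$-invariant metric. It suffices to show that $Y'=Y$.

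Otherwise some affine root hyperplane $\alpha=m$ strictly separates $Y$ from $Y'$, and $\alpha$ is nontrivial on $A$. Put $y=\alpha^\vee-\sigma\alpha^\vee\in X_*(A)$. Since $\alpha$ and $\sigma\alpha$ are distinct and have equal length, $d=\langle\alpha,y\rangle$ lies in $\{1,2,3,4\}$. If $d=3$, then $\alpha+\sigma\alpha$ is a root of $M$. For a root vector $x_\alpha$, its root space is spanned by $[x_\alpha,\sigma x_\alpha]$, the structure constant being $\pm1$ or $\pm2$. But $\sigma$ negates this vector, which is impossible in $M$. So $d$ divides $4$, and $c=(\alpha(Y')-m)/d$ lies in $\tilde\Lambda$.

The point $Y_0=Y'-cy$ represents an element $s_0\in sA$ with $\alpha(s_0)=1$. The centralizer of $A$ in $\Z_G(s_0)$ is $M$. So $A$ is maximal among the tori of $\Z_G(s_0)$ inverted by $\sigma$. Hence some element commuting with $s_0$ and $\sigma$ induces on $A$ the reflection attached to $\alpha$, which sends $y$ to $-y$. Conjugation by this element replaces $Y'=Y_0+cy$ by $Y_0-cy$. This is the mirror image of $Y'$ in the hyperplane $\alpha=m$ of $Y+X_*(A)\otimes\mathbb R$. It is nearer to $Y$, a contradiction. \qed

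\subsection{Fields with $cd(k)\le1$}
\begin{theorem}\label{descent}
Let $k$ be a perfect field of characteristic not $2$ with $cd(k)\le1$. Let $G$ be a simply connected semisimple group over $k$. A semisimple element $s\in G(k)$ is strongly real in $G(k)$ if and only if it is strongly real in $G(\bar k)$.
\end{theorem}
\pf By restriction of scalars we may assume that $G$ is absolutely almost simple. We may also assume $s^2\neq1$. Let $\sigma\in G(\bar k)$ be an involution inverting $s$. Then $\sigma$ and $\sigma s$ are noncentral involutions.

The Galois group acts on the classes of involutions through diagram automorphisms, and these fix every noncentral class. Indeed, in $SL_n$ and $Spin_{2n}$ such a class is determined by the dimension of the $(-1)$-eigenspace in the natural representation. In $Spin_8$ there is only one such class, and in $E_6$ the two classes have nonisomorphic centralizers.

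Let $\sigma'$ be a Galois conjugate of $\sigma$. Then $\sigma's$ is a Galois conjugate of $\sigma s$. So Proposition~\ref{rigid} applies to the pairs $(\sigma,\sigma s)$ and $(\sigma',\sigma's)$, both of which have product $s$. It shows that $\sigma'$ is conjugate to $\sigma$ under $H=\Z_G(s)$. Hence the $H$-orbit of $\sigma$ is defined over $k$. It is a homogeneous space under a connected linear group, and so has a $k$-point by a theorem of Springer (\cite{Se97}, Chapter III, 2.4). \qed

\vskip2mm
With Proposition~\ref{semisimple}, this determines all strongly real semisimple elements of $G(k)$.

\subsection{Finite Groups of Lie Type}\label{fin}
We call an algebraic integer {\bf even} if it is twice an algebraic integer.

\begin{theorem}\label{finite}
Let $G$ be a simply connected semisimple group over $\mathbb F_q$, and let $s\in\Gamma=G(\mathbb F_q)$ be semisimple of odd order. Then $s$ is strongly real in $\Gamma$ if and only if $\chi(s)$ is even for the character $\chi$ of every symplectic complex representation of $\Gamma$.
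\end{theorem}
\pf Necessity follows from Lemma~\ref{kramers}. Assume that all these values are even. Let $C=\Z_\Gamma(s)$, let $D$ be a Sylow $2$-subgroup of $C$, and let $\eta$ be a linear character of $D$. For each linear character $\xi$ of $\langle s\rangle$, let $\chi_\xi$ be the character of $\Gamma$ induced from the character $\xi\times\eta$ of $\langle s\rangle\times D$. The function $f=\sum_\xi\xi(s)^{-1}\chi_\xi$ is induced from a function supported on $sD$. So $f$ vanishes on the elements of odd order not conjugate to $s$, and $f(s)=[C:D]$ is odd.

The characters $\chi_\xi+\overline{\chi_\xi}$ are symplectic, so $f(s)+f(s^{-1})$ is even. Hence $s$ is real in $\Gamma$.

Suppose that $q$ is even. Choose $T$ and a Borel subgroup of $H=\Z_G(s)$ containing it, both defined over $\mathbb F_q$. Parts (1) and (2) of Proposition~\ref{semisimple} hold in every characteristic. The unique element of $R(s)$ is rational, and by Lang's theorem it has a representative $n\in\Gamma$. As $n^2\in T(\mathbb F_q)$ has odd order, an odd power of $n$ is an involution inverting $s$.

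Now let $q$ be odd, and suppose that $s$ is not strongly real in $\Gamma$. By Theorem~\ref{descent} it is not strongly real over $\overline{\mathbb F}_q$. The weight $\mu$ of Proposition~\ref{character} extends to a character of the connected group $H$. By Lemma~\ref{lift}, an element $n\in N_G(T)$ representing the member of $R(s)$ satisfies
$$\mu(nhn^{-1})=\mu(h)^{-1}\quad(h\in H),\qquad\mu(n^2)=-1.$$
These relations then hold for all elements of $Hn$, that is, for all elements inverting $s$. By Sylow's theorem we can choose such an $n\in\Gamma$ which normalizes $D$ and has $n^2\in D$.

Let $\eta$ be the composite of $\mu|_D$ with an embedding $\overline{\mathbb F}_q^*\to\mathbb C^*$. The representation of $\langle s,D,n\rangle$ induced from $\xi\times\eta$ has dimension $2$ and determinant $1$, so it is symplectic. By transitivity of induction, every $\chi_\xi$ is symplectic. Thus $f(s)$ is even, a contradiction. \qed

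\subsection{Real Lie Groups}
\begin{corollary}\label{compact}
A $2$-neat element $s$ of a compact connected Lie group $K$ is strongly real if and only if all its eigenvalues have even multiplicity in every symplectic complex representation of $K$.
\end{corollary}
\pf If an involution $\sigma\in K_{\mathbb C}$ inverts $s$, then $\langle s,\sigma\rangle$ has compact closure, and so is conjugate into $K$. Elements of $K$ which are conjugate in $K_{\mathbb C}$ are conjugate in $K$. So $s$ is strongly real in $K$ if and only if it is so in $K_{\mathbb C}$. Now apply Theorem~\ref{parity}. \qed

\vskip2mm
Let $\mathcal G$ be a connected semisimple Lie group with finite center. Let $\theta$ be a Cartan involution, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition, and $K$ the maximal compact subgroup. Every nonzero nilpotent orbit contains an element $e$ lying in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $\theta e=-f$. Put $x=\frac12(e+f+ih)$ and $h_c=i(e-f)$. Then $(x,h_c,\bar x)$ is a triple with $x\in\mathfrak p_{\mathbb C}$. Every triple of this form arises in this way, from $e=\frac12(x+\bar x-ih_c)$. The Kostant--Sekiguchi correspondence $e\mapsto x$ is a bijection from the nilpotent $\mathcal G$-orbits in $\mathfrak g$ to the nilpotent $K_{\mathbb C}$-orbits in $\mathfrak p_{\mathbb C}$ \cite{Sk87}.

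We also use the following fact (\cite{Sk87}, Section 1). Let $\mathfrak m$ be a real semisimple Lie algebra, with an involution $\theta$ and a Cartan involution $c$ commuting with $\theta$. A triple $(x,h,y)$ in $\mathfrak m$ with $\theta x=-x$ and $\theta y=-y$ is conjugate to one with $cx=-y$, under the connected group with Lie algebra $\mathfrak m^\theta$.

\begin{theorem}\label{lie}
The element $\exp e$ is strongly real in $\mathcal G$ if and only if all eigenvalues of $e-f\in\mathfrak k$ have even multiplicity in every symplectic complex representation of $K$.
\end{theorem}
\pf Apply Corollary~\ref{compact} to an element of infinite order of the circle $\exp\mathbb R(e-f)$. It shows that the stated condition holds exactly when an involution of $K$ negates $e-f$.

Suppose that an involution of $\mathcal G$ negates $e$. As in Lemma~\ref{converse}, it negates $f'$ for some triple $(e,h',f')$, and this triple is conjugate to $(e,h,f)$. So some involution of $\mathcal G$ negates $e-f$. Together with the circle it generates a compact group, which is conjugate into $K$. Elements of $\mathfrak k$ conjugate under $\mathcal G$ are conjugate under $K$. Hence an involution of $K$ negates $e-f$.

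Conversely, let $\sigma\in K$ be an involution negating $e-f$. Let $\mathfrak m$ be the real form of $\mathfrak g_{\mathbb C}$ fixed by $v\mapsto\sigma\bar v$. It is stable under $\theta$, contains $h_c$, and has the Cartan involution $c(v)=\theta\bar v$. The orbit of $x$ under the centralizer of $h_c$ in $K_{\mathbb C}$ is Zariski open in the $2$-eigenspace of $h_c$ on $\mathfrak p_{\mathbb C}$. So it contains a point $x'\in\mathfrak m$. The third member of the triple $(x',h_c,y')$ is unique, and therefore lies in $\mathfrak m$ too.

By the fact above, this triple is $K_{\mathbb C}$-conjugate to a triple $(x_1,h_1,y_1)$ in $\mathfrak m$ with $y_1=\bar x_1$. Since $x_1\in\mathfrak m$, we have $\sigma x_1=\bar x_1$. So $\sigma$ interchanges $x_1$ and $y_1$ and negates $h_1$. Hence $\sigma$ negates
$$e_1=\tfrac12(ix_1-iy_1-ih_1)\in\mathfrak g.$$
This nilpotent element corresponds to $ix_1$, which lies in the $K_{\mathbb C}$-orbit of $x$. Therefore $e_1$ is $\mathcal G$-conjugate to $e$. \qed

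\begin{thebibliography}{BGS17}
\bibitem[AH17]{AH17} J. Adams and X. He, \emph{Lifting of elements of Weyl groups}, J. Algebra 485 (2017), 142--165.
\bibitem[An82]{An82} L. V. Antonyan, \emph{On classification of homogeneous elements of $\mathbb Z_2$-graded semisimple Lie algebras}, Moscow Univ. Math. Bull. 37 (1982), no. 2, 36--43.
\bibitem[BR85]{BR85} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985), 295--317.
\bibitem[BGS17]{BGS17} T. C. Burness, R. M. Guralnick and J. Saxl, \emph{On base sizes for algebraic groups}, J. Eur. Math. Soc. 19 (2017), 2269--2341.
\bibitem[dC15]{dC15} R. J. de la Cruz, \emph{Each symplectic matrix is a product of four symplectic involutions}, Linear Algebra Appl. 466 (2015), 382--400.
\bibitem[GS11]{GS11} N. Gill and A. Singh, \emph{Real and strongly real classes in $SL_n(q)$}, J. Group Theory 14 (2011), 437--459.
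\bibitem[GM21]{GM21} K. Gongopadhyay and C. Maity, \emph{Reality of unipotent elements in classical Lie groups}, arXiv:2101.02732.
\bibitem[Go79]{Go79} R. Gow, \emph{Real-valued and $2$-rational group characters}, J. Algebra 61 (1979), 388--413.
\bibitem[GoM18]{GoM} R. Gow and J. Murray, \emph{Quadratic principal indecomposable modules and strongly real elements of finite groups}, arXiv:1803.03182.
\bibitem[J04]{J04} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.
\bibitem[KK15]{KK15} D. Kaur and A. Kulshrestha, \emph{Strongly real special $2$-groups}, Comm. Algebra 43 (2015), 1176--1193.
\bibitem[KS11]{KS11} A. Kulshrestha and A. Singh, \emph{Real elements and Schur indices of a group}, arXiv:1104.3933.
\bibitem[Ma97]{Ma97} T. Matsuki, \emph{Double coset decompositions of reductive Lie groups arising from two involutions}, J. Algebra 197 (1997), 49--91.
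\bibitem[OS15]{OS15} A. G. O'Farrell and I. Short, \emph{Reversibility in dynamics and group theory}, Cambridge University Press, 2015.
\bibitem[Pr98]{Pr98} D. Prasad, \emph{On the self-dual representations of finite groups of Lie type}, J. Algebra 210 (1998), 298--310.
\bibitem[Pr99]{Pr99} D. Prasad, \emph{On the self-dual representations of a $p$-adic group}, Internat. Math. Res. Notices (1999), no. 8, 443--452.
\bibitem[P03]{P03} A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra 260 (2003), 338--366.
\bibitem[R82]{R82} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982), 287--312.
\bibitem[R88]{R88} R. W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. 57 (1988), 1--35.
\bibitem[RS90]{RS90} R. W. Richardson and T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990), 389--436.
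\bibitem[SV16]{SV16} A. A. Schaeffer Fry and C. R. Vinroot, \emph{Real classes of finite special unitary groups}, J. Group Theory 19 (2016).
\bibitem[Sk84]{Sk84} J. Sekiguchi, \emph{The nilpotent subvariety of the vector space associated to a symmetric pair}, Publ. Res. Inst. Math. Sci. 20 (1984), 155--212.
\bibitem[Sk87]{Sk87} J. Sekiguchi, \emph{Remarks on real nilpotent orbits of a symmetric pair}, J. Math. Soc. Japan 39 (1987), 127--138.
\bibitem[Se97]{Se97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[ST08]{ST08} A. Singh and M. Thakur, \emph{Reality properties of conjugacy classes in algebraic groups}, Israel J. Math. 165 (2008), 1--27.
\bibitem[SS70]{SS70} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. 131, Springer, 1970, 167--266.
\bibitem[St67]{St67} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1967.
\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
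\bibitem[V20]{V20} C. R. Vinroot, \emph{Totally orthogonal finite simple groups}, Math. Z. 294 (2020); arXiv:1811.05343.
\end{thebibliography}
\end{document}
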